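\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Ising limit need not maximize the renormalized coupling:\\
counterexamples to Schrader's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice $\vp^4$ theory is specified by three bare parameters, and
renormalization replaces them by the susceptibility, the correlation length and
the renormalized coupling. In 1976 Schrader conjectured that this change of
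variables is regular. In the form in which it is usually quoted, the conjecture
says that at fixed correlation length the renormalized coupling increases with
the bare coupling, and is therefore largest in the Ising limit. We disprove both
statements for the nearest-neighbor model on every sufficiently large torus of
dimension $d\ge3$. The renormalization map has critical points and is not
injective, and for an interval of correlation lengths the renormalized coupling
approaches its Ising value strictly from above. We also give counterexamples in
infinite volume and in the massive symmetric phase. For suitable finite-range
ferromagnetic couplings on $\ZZ$ and $\ZZ^2$, having all the lattice symmetries,
the Ising value is exceeded by an arbitrarily large factor. The nearest-neighbor
model in infinite volume is not covered by our results.
\end{abstract}

\section{Introduction}

The lattice $\vp^4$ theory is a Gibbs measure that depends on three bare
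parameters: a hopping coefficient, a mass and a quartic coupling. None of these
is directly observable. It is therefore customary to label the theory by three
numbers extracted from its correlation functions, namely the susceptibility
$\chi$, the second-moment correlation length $\xi$, and the dimensionless
renormalized coupling $g$. In perturbation theory one can pass between the two
sets of parameters order by order. Beyond perturbation theory it is not clear
that the renormalized parameters determine the bare ones, nor which of their
values can be attained.

Schrader~\cite{S1,S2,S3} proposed to treat this question as an implicit function
problem. He reduced the construction of a lattice theory with prescribed
renormalized parameters to three conjectures. One of them is a regularity
condition for the map from bare to renormalized parameters, and the other two
concern the Ising model, which is the limit of infinite bare
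coupling~\cite{Rosen}. In the resulting picture, $g$ grows with the bare coupling
at fixed $\xi$, from zero for the Gaussian model to a maximum for the Ising
model. This statement is known as Schrader monotonicity. It would reduce every
upper bound on $g$ to the Ising case, and it agrees with the common practice of
evaluating triviality bounds at infinite bare coupling~\cite{LW}.

\subsection{Contributions}

Our first result (Theorem~\ref{thm:torus}) concerns the nearest-neighbor model
on a torus of side $L$ and dimension $d\ge3$, which includes the dimension $d=4$
considered by Schrader. For every sufficiently large $L$, the Jacobian
determinant of the renormalization map takes both signs. Hence the map has
critical points, and there are distinct bare theories with identical
renormalized parameters. Moreover, for an interval of correlation lengths, $g$
is a strictly \emph{decreasing} function of the bare coupling near the Ising
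limit. The result holds for both of the usual definitions of $\xi$ on a torus.

The correlation lengths in this result are comparable to $L$, so one might hope
that monotonicity is restored in infinite volume. Our second result
(Theorem~\ref{thm:infinite}) shows that this hope fails for general ferromagnets.
For $d=1,2$ we exhibit finite-range couplings with all the symmetries of $\ZZ^d$,
and a massive $\vp^4$ theory with these couplings, whose renormalized coupling
exceeds that of every Ising model with the same couplings and the same $\xi$. The
ratio can be made arbitrarily large.

\subsection{Related works}

Baker and Kincaid~\cite{BK} studied the dependence of $g$ on the bare coupling by
high-temperature series. They reported non-monotone behavior in three
dimensions, tied to an apparent failure of hyperscaling; see~\cite{NS} for a
different reading of the Ising series. We are not aware of an earlier proof or
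rigorous counterexample. The rigorous upper bounds on $g$, from the bound of
Glimm and Jaffe~\cite{GJ} to the triviality theorems~\cite{A,F,ADC}, were
obtained without monotonicity.

Our tools are classical. On the torus we use the description of an ordered system
by the cumulants of its pure phases, as in Binder~\cite{B} and Borgs and
Koteck\'y~\cite{BoK}. In infinite volume we use the skeleton inequalities and the
continuity argument of Brydges, Fr\"ohlich and Sokal~\cite{BFS1,BFS2}, together
with an averaging over pairings in the spirit of~\cite{GJ}.

\subsection{Perspectives}

It is worth being precise about what is refuted.

(1) Theorem~\ref{thm:torus} disproves the conjecture as a statement about the
whole parameter space of a finite periodic lattice. The counterexample lies at
low temperature, and it says nothing about the region $\xi\ll L$.

(2) Theorem~\ref{thm:infinite} shows that even in the massive phase, and even up
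to a constant factor, the extremality of the Ising model cannot be deduced from
inequalities valid for all ferromagnetic couplings. The couplings used there are
not nearest-neighbor.

(3) We do not decide whether monotonicity holds for the nearest-neighbor model on
$\ZZ^d$. A proof would have to use both the infinite volume and, at least for
$d\le2$, some special property of that coupling.

\subsection{Outline}

Section~\ref{sec:prelim} introduces the model, states the conjecture and lists
the known results that we need. Section~\ref{sec:torus} treats the torus, and
section~\ref{sec:infinite} treats infinite volume; these two sections are
independent. A cluster expansion and some Gaussian estimates are deferred to the
appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and statement of the conjecture}

Let $\Lambda$ be either the torus $(\ZZ/L\ZZ)^d$ or $\ZZ^d$, and let
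$j:\Lambda\to[0,\infty)$ be even and finitely supported, with $j(0)=0$. The
$\vp^4$ theory with bare parameters $(u,v,b)\in(0,\infty)\times\RR\times(0,\infty)$
is the probability measure proportional to
\begin{equation}\label{eq:model}
\exp\Big(\frac b2\sum_{x,y}j(x-y)\vp_x\vp_y-\sum_x(u\vp_x^4+v\vp_x^2)\Big)
\prod_x d\vp_x .
\end{equation}
The Ising model at inverse temperature $\beta\ge0$ has spins $\sigma_x=\pm1$ and
weight $\exp(\frac\beta2\sum_{x,y} j(x-y)\sigma_x\sigma_y)$. On $\ZZ^d$ we take
the limit of finite boxes with the spins outside set to zero. For either model let
$G(x)$ be the two-point function and $U_4$ the fourth joint cumulant of the spins.
Define
\begin{gather*}
\chi=\sum_xG(x),\qquad \mu=\sum_xw(x)G(x),\qquad
\chi_4=\sum_{x,y,z}U_4(0,x,y,z),\\
\xi^2=\frac{\mu}{2d\chi},\qquad g=-\frac{\chi_4}{\chi^2\xi^d}.
\end{gather*}

On $\ZZ^d$ we take $w(x)=|x|^2$. On the torus we allow any
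$w(x)=\sum_{i=1}^dw_1(|x_i|)$, where $|x_i|\le L/2$ is the distance to $0$ and
$w_1$ is nondecreasing, with $w_1(0)=0$ and $1\le w_1(n)\le n^2$ for $n\ge1$. The
choice $w_1(n)=n^2$ gives the second moment. For
$w_1(n)=\sin^2(\pi n/L)/\sin^2(\pi/L)$, fixing $\xi$ is the same as fixing the
ratio $\widehat G(2\pi e_1/L)/\widehat G(0)$, which is the other common
convention.

The \emph{renormalization map} is $T(u,v,b)=(\chi,\mu,\chi_4)$. The dimensionless
bare coupling is $\lambda_0=u/b^2$. We consider the conjecture in the following
two forms (see \cite{S1,S3} and \cite{BK}).

\begin{conjecture}[Schrader]\label{conj}
\leavevmode
\begin{itemize}
\item[\rm(R)] The Jacobian determinant of $T$ vanishes nowhere.
\item[\rm(M)] At fixed $\xi$, the renormalized coupling $g$ is nondecreasing in
$\lambda_0$, and it is at most its value for an Ising model with the same $\xi$.
\end{itemize}
\end{conjecture}

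Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive, depend only on
$d$, and may change from line to line. Semicolons denote joint cumulants.

\subsection{Rescaling the field}\label{sec:scaling}

The quantities $\lambda_0$, $\xi$ and $g$ are unchanged when $\vp$ is multiplied by
a constant. When $v<0$ we may write
\[
us^4=\frac1{8\ep},\qquad vs^2=-\frac1{4\ep},\qquad bs^2=\beta ,
\]
and these relations define a diffeomorphism from $\{v<0\}$ onto
$\{(s,\beta,\ep)\in(0,\infty)^3\}$. The rescaled field $\vp/s$, which we again
call $\vp$, has weight
\begin{equation}\label{eq:soft}
\exp\Big(\frac12\vp\cdot J\vp-\sum_x\frac{(\vp_x^2-1)^2}{8\ep}\Big),
\qquad J_{xy}=\beta j(x-y).
\end{equation}
Thus $\lambda_0=1/(8\ep\beta^2)$, and the Ising model corresponds to $\ep=0$.

\subsection{Known results}\label{sec:known}

We use the following facts; a general reference for the first four is~\cite{FFS}.

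\begin{enumerate}
\item[(K1)] (Griffiths, Lebowitz.) The function $G$ is nonnegative. It is
nondecreasing in each ferromagnetic coupling and nonincreasing in $u$ and $v$.
Moreover $U_4\le0$.

\item[(K2)] (Aizenman \cite{A}.) For the Ising model,
$-U_4(x_1,x_2,x_3,x_4)\le2G(x_1-x_2)G(x_3-x_4)$.

\item[(K3)] (Skeleton inequalities \cite{BFS1}.) For the $\vp^4$ theory with
$u=\lambda/24$ and $\chi<\infty$,
\[
-U_4(x_1,x_2,x_3,x_4)\le\lambda\sum_z\prod_{i=1}^4G(x_i-z),\qquad
-\chi_4\ge\lambda\chi^4\Big(1-\frac32\lambda\sum_xG(x)^2\Big).
\]

\item[(K4)] On $\ZZ^d$, for fixed $u$ and $b$, the set of $v$ with $\chi<\infty$
is an interval $(v_c,\infty)$, where $v_c\ge-\infty$. On this interval $G$ decays
exponentially and each $G(x)$ is continuous in $v$. Furthermore $\chi\to\infty$ as
$v\downarrow v_c$.

\item[(K5)] (Messager--Miracle-Sol\'e, Schrader \cite{MMS,S4}.) For the
nearest-neighbor Ising model, $G(x)$ is nonincreasing in $|x_1|$. The reflection
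argument applies on the torus in the range $|x_1|\le L/2$.

\item[(K6)] Let $G^{\rm nn}_\beta$ be the two-point function of the
nearest-neighbor Ising model on $\ZZ^d$, for $0\le\beta<\beta_c$. For $d=1$, where
$\beta_c=\infty$, put $\alpha=0$ and $\rho(\beta)=e^{2\beta}$. For $d=2$ put
$\alpha=1/4$ and $\rho(\beta)=(\beta_c-\beta)^{-1}$. Then $\rho\geq 1$ and
\[
c(1+|x|)^{-\alpha}\,\mathbf 1_{|x|\le c\rho}\le G^{\rm nn}_\beta(x)
\le C(1+|x|)^{-\alpha}e^{-c|x|/\rho}.
\]
For $d=1$ this follows from $G^{\rm nn}_\beta(x)=(\tanh\beta)^{|x|}$. For $d=2$ it
is the standard near-critical estimate; see \cite{WMTB,DGP,DM}.
\end{enumerate}

\section{The nearest-neighbor model on a torus}\label{sec:torus}

In this section $d\ge3$, the lattice $\Lambda$ is the torus with $V=L^d$ sites, and
$j$ is the indicator function of the neighbors of $0$. Put
$\bar w=V^{-1}\sum_xw(x)$, so that $\frac12\le\bar w\le dL^2$, and let
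$M=\sum_x\vp_x$. In place of $\xi$ and $g$ we use the variables
\begin{equation}\label{eq:XY}
X=V\Big(1-\frac{\mu}{\bar w\chi}\Big),\qquad
Y=\frac V4\Big(\frac{\av{M^4}}{\av{M^2}^2}-1\Big).
\end{equation}
Fixing $\xi$ is the same as fixing $X$, and
\begin{equation}\label{eq:gY}
g=(2V-4Y)\,\xi^{-d}.
\end{equation}

\subsection{Motivation}

At low temperature, $X$ and $Y$ agree to leading order: both measure the variance
of the total spin within a pure phase. Their difference has two sources. The
spatial extent of the fluctuations contributes at order $L^{-2}$, and their higher
cumulants contribute at order $L^{-d}$. For $d\ge3$ the former wins, so at fixed
$X$ we can increase $g$ by making the fluctuations more local.

In the Ising model the fluctuations are flipped spins, which attract each other
strongly. In the $\vp^4$ theory there are also fluctuations of $|\vp_x|$, which
are nearly independent from site to site. Softening the spins while lowering the
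temperature trades the first kind for the second, and so should increase $g$. We
now make this argument precise.

\subsection{First variation at the Ising limit}

For a polynomial $F$ on $\RR^\Lambda$, define in terms of Ising expectations
\begin{equation}\label{eq:D}
D\av F=\big\langle\tfrac12\Delta F+J\sigma\cdot\nabla F\big\rangle+\av{F;Q},
\qquad Q=\tfrac12|J\sigma|^2 .
\end{equation}
Here $\nabla$ and $\Delta$ are taken in $\RR^\Lambda$ before evaluating at
$\sigma$. We let $D$ act on smooth functions of moments by the chain rule.

\begin{lemma}\label{lem:variation}
The functions $X$ and $Y$ of the measure \eqref{eq:soft} are $C^1$ in
$(\beta,\ep)\in[0,\infty)^2$, and they take their Ising values at $\ep=0$. The
Jacobian $\mathcal J=\partial_\beta X\,\partial_\ep Y-\partial_\ep X\,\partial_\beta Y$
satisfies
\begin{equation}\label{eq:Jac}
\mathcal J(\beta,0)=\partial_\beta X\,DY-DX\,\partial_\beta Y .
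\end{equation}
Moreover $\mathcal J(0,0)<0$.
\end{lemma}

\begin{proof}
The polynomial $\sum_x(\vp_x^2-1)^2$ grows quartically and has $2^V$ nondegenerate
minima. Laplace's method therefore expands each moment in powers of $\ep$, locally
uniformly in $\beta$. Differentiating in $\beta$ or $\ep$ produces integrals of the
same type, so the expansions may be differentiated term by term. This gives the
regularity.

Writing $\vp_x=\sigma_x(1+y)$, the single-site weight is
$\exp(-y^2/2\ep-y^3/2\ep-y^4/8\ep)$. Under this weight $y$ has mean
$-\frac32\ep+O(\ep^2)$ and second moment $\ep+O(\ep^2)$, and its higher moments are
$O(\ep^2)$. So the derivative at $\ep=0$ is obtained by applying
$\frac12\Delta-\frac32\vp\cdot\nabla$ to $Fe^{\vp\cdot J\vp/2}$ and normalizing. As
$J_{xx}=0$, for $F$ homogeneous of degree $n$ we find
\[
\partial_\ep\av F\big|_{\ep=0}=D\av F-3\beta\,\partial_\beta\av F-\tfrac32n\av F .
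\]
The last term cancels in the scale-invariant ratios $X$ and $Y$, and the middle
term cancels in the determinant. This proves \eqref{eq:Jac}.

At $\beta=0$ the spins are independent, so $DX=0$ and
$\partial_\beta X=-2dV/\bar w$. Also $D\av{\vp_0^2}=1$ and $D\av{\vp_0^4}=6$. Hence
$D(\chi_4/\chi^2)=4$, that is, $DY=1$. Therefore $\mathcal J(0,0)=-2dV/\bar w$.
\end{proof}

\subsection{Cumulants of a pure phase}

Put $t=e^{-2\beta}$. The following lemma collects what we need from the
low-temperature expansion. Its proof is standard and is given in
Appendix~\ref{app:contour}. We write $\sigma_A=\prod_{x\in A}\sigma_x$.

\begin{lemma}\label{lem:contour}
There are $t_0\in(0,e^{-2})$ and $L_0$, depending only on $d$, with the following
property. For $L\ge L_0$ there is a translation-invariant set $\Omega_+$ of spin
configurations, independent of $\beta$, such that the conditional expectation
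$\EE=\av{\,\cdot\mid\Omega_+}$ satisfies:
\begin{enumerate}
\item[\rm(a)] If $t\le t_0$ and $F(-\sigma)=F(\sigma)$, then
$|\av F-\EE F|\le2t^{L/8}\max|F|$.
\item[\rm(b)] Let $2\le n\le5$, and let each $A_i$ lie within distance $1$ of a site
$x_i$. The quantities below are analytic in $|t|\le2t_0$, and there
\[
|\EE\sigma_0-1|\le C|t|^{2d}\le\tfrac12,\qquad
|\EE(\sigma_{A_1};\dots;\sigma_{A_n})|
\le C|t|^{2d}e^{-c\,\mathrm{diam}\{x_1,\dots,x_n\}} .
\]
\item[\rm(c)] The Taylor series of $\EE(\sigma_0;\sigma_0)$ begins with $4t^{2d}$.
For $x\ne0$, the Taylor series of $\EE(\sigma_0;\sigma_x)$ through order $4d-2$ is
$4t^{4d-2}\,\mathbf 1_{|x|=1}$.
\end{enumerate}
\end{lemma}

From now on $t\le t_0$. Let $V\kappa_n$ be the $n$-th cumulant of $M$ under $\EE$,
and let $k(x)=\EE(\sigma_0;\sigma_x)$. Define
\[
a_n=\kappa_n/\kappa_1^n\quad(n=2,3,4),\qquad
a_w=\kappa_1^{-2}\sum_xw(x)k(x).
\]
By (b), these functions are analytic and bounded on $|t|\le2t_0$, uniformly in $L$,
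and they are $O(t^{2d})$. By (c), their Taylor series begin as $a_2=4t^{2d}+\cdots$
and $a_w=8d\,t^{4d-2}+\cdots$. Since $\partial_\beta=-2t\partial_t$, Cauchy's
estimates give $a_w=O(t^{4d-2})$, $\partial_\beta a_n=O(t^{2d})$ and
\begin{equation}\label{eq:dbeta}
\partial_\beta a_2=-16d\,t^{2d}(1+O(t)),\qquad
\partial_\beta a_w=-32d(2d-1)\,t^{4d-2}(1+O(t)).
\end{equation}

Next, define $D\,\EE F$ by \eqref{eq:D} with $\EE$ in place of $\av{\cdot}$. For the
generating function of the cumulants this reads
\[
D\log\EE e^{h\cdot\sigma}=\tfrac12|h|^2+Jh\cdot\EE_h\sigma+\EE_hQ-\EE Q ,
\]
where $\EE_h$ is $\EE$ tilted by $e^{h\cdot\sigma}$. The row sums of $J$ equal
$2d\beta$, so differentiation at $h=0$ yields
\begin{align*}
D\kappa_n&=\mathbf 1_{n=2}+2d\beta n\,\kappa_n+V^{-1}\EE(M;\dots;M;Q),\\
Dk(x)&=\mathbf 1_{x=0}+2(Jk)(x)+\EE(\sigma_0;\sigma_x;Q),
\end{align*}
with $n$ copies of $M$ in the first line. Note that
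$Q=\frac12\beta^2\sum_x\sum_{y,z\sim x}\sigma_y\sigma_z$. Hence (b) and $w(0)=0$ imply
\begin{equation}\label{eq:Da}
Da_2=1+O(\beta^2t^{2d}),\qquad Da_3,\ Da_4,\ Da_w=O(\beta^2t^{2d}).
\end{equation}

\subsection{The sign of the Jacobian at low temperature}

\begin{proposition}\label{prop:sign}
There are $\beta_0$, $c_1>0$ and $L_0$, depending only on $d$, such that the
following holds for $L\ge L_0$ and $\beta\ge\beta_0$. The Ising model satisfies
$X=O(t^{2d})$ and $\partial_\beta X<0$. If in addition
$e^{(4d-4)\beta}\le c_1L^{d-2}$, then $\mathcal J(\beta,0)>0$.
\end{proposition}

\begin{proof}
First we replace $\av{\cdot}$ by $\EE$. The quantities $X$, $Y$ and their images under
$\partial_\beta$ and $D$ are rational functions of the expectations of finitely many
even observables. These observables are bounded by $(\beta V)^C$, and the
denominators are powers of the expectation of $M^2$, which is at least $cV^2$. By
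Lemma~\ref{lem:contour}(a), the replacement changes each of the six quantities by at
most $(\beta V)^Ct^{L/8}$. For large $L_0$ this is at most $t^{4d}/V$, uniformly in
$t\le t_0$, and it can be absorbed in all the error terms below.

Under $\EE$ we have $\chi=V\kappa_1^2+\kappa_2$ and
$\mu=V\bar w\kappa_1^2+\sum_xw(x)k(x)$. Moreover,
\[
\EE(M^2;M^2)=4V^3\kappa_1^2\kappa_2+V^2(4\kappa_1\kappa_3+2\kappa_2^2)+V\kappa_4 .
\]
Substituting in \eqref{eq:XY} and writing $\Theta=Y-X$, we obtain the exact formulas
\[
X=\frac{a_2-a_w/\bar w}{1+a_2/V},\qquad
\Theta=\frac{a_w}{\bar w\,(1+a_2/V)}
+\frac{a_3-\frac12a_2^2+a_4/(4V)}{V(1+a_2/V)^2}.
\]
In particular $X=O(t^{2d})$. Observe that $\Theta$ has no term linear in $a_2$. Using
\eqref{eq:dbeta}, \eqref{eq:Da} and $\bar w\le V$, we get
\begin{align*}
\partial_\beta X&=-16d\,t^{2d}(1+O(t)), & DX&=1+O(t),\\
\partial_\beta\Theta&=-32d(2d-1)\frac{t^{4d-2}}{\bar w}(1+O(t))
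+O\Big(\frac{t^{2d}}V\Big), & D\Theta&=O\Big(\frac{\beta^2t^{2d}}{\bar w}\Big).
\end{align*}
Replacing $Y$ by $\Theta$ does not change the determinant \eqref{eq:Jac}. Therefore
\[
\mathcal J(\beta,0)=\frac{t^{4d-2}}{\bar w}
\Big[32d(2d-1)+O(t)+O(\beta^2t^2)+O\big(L^{2-d}t^{2-2d}\big)\Big].
\]
As $t^{2-2d}=e^{(4d-4)\beta}$, the claims follow for large $\beta_0$ and small $c_1$.
\end{proof}

We must also rule out the possibility that an Ising model at some higher
temperature has the same correlation length.

\begin{lemma}\label{lem:lower}
For the Ising model at any $\beta\ge0$, we have $X\ge(4d)^{-1}\cosh^{-2}(2d\beta)$.
\end{lemma}

\begin{proof}
For $n\in\ZZ/L\ZZ$ put $\bar G(n)=\sum_{x:\,x_1=n}G(x)$ and
$f(n)=1-d\,w_1(|n|)/\bar w$. By cubic symmetry,
$\chi-\mu/\bar w=\sum_nf(n)\bar G(n)$. The function $f$ is nonincreasing in $|n|$ and
has sum zero, so all the sums $\sum_{|n|\le n_0}f(n)$ are nonnegative. The first of
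them is $f(0)=1$. By (K5), $\bar G$ is also nonincreasing in $|n|$. Summation by parts
gives
\[
\chi-\mu/\bar w\ge\bar G(0)-\bar G(1)=\tfrac12L^{1-d}\av{(S_0-S_1)^2},
\qquad S_n=\sum_{x:\,x_1=n}\sigma_x .
\]
The slice $x_1=0$ contains a set of at least $L^{d-1}/(2d)$ pairwise nonadjacent sites.
Given all the other spins, the spins in this set are independent, and each has
variance at least $\cosh^{-2}(2d\beta)$. Hence
$\chi-\mu/\bar w\ge(4d)^{-1}\cosh^{-2}(2d\beta)$. The lemma follows because
$\chi\le V$.
\end{proof}

\subsection{Failure of the conjecture on the torus}

We can now prove our first main result.

\begin{theorem}\label{thm:torus}
Let $d\ge3$. There are $\beta_1$, $c_1>0$ and $L_0$, depending only on $d$, such that
the nearest-neighbor model on a torus of side $L\ge L_0$ has the following
properties.
\begin{enumerate}
\item[\rm(i)] The conditions $\beta\ge\beta_1$ and $e^{(4d-4)\beta}\le c_1L^{d-2}$
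define a nondegenerate interval. For $\beta$ in this interval, let $\xi$ and
$g_{\rm Ising}$ be the correlation length and renormalized coupling of the Ising
model. No other inverse temperature gives the same $\xi$. For all sufficiently large
$\lambda_0$ there is a $\vp^4$ theory with bare coupling $\lambda_0$ and correlation
length $\xi$, and its renormalized coupling decreases strictly to $g_{\rm Ising}$ as
$\lambda_0\to\infty$.
\item[\rm(ii)] The Jacobian determinant of $T$ takes both signs. The map $T$ has
critical points and is not injective.
\end{enumerate}
In particular, both parts of Conjecture~\ref{conj} are false.
\end{theorem}

\begin{proof}
(i) Take $\beta_0$ and $c_1$ from Proposition~\ref{prop:sign}. Choose
$\beta_1>\beta_0$ so that $X(\beta,0)<(4d)^{-1}\cosh^{-2}(2d\beta_0)$ for all
$\beta\ge\beta_1$, and enlarge $L_0$ so that the interval is nondegenerate. By
Lemma~\ref{lem:lower}, such a value of $X$ is not attained on $[0,\beta_0]$. On
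$[\beta_0,\infty)$ the function $X(\cdot,0)$ is strictly decreasing. This proves
uniqueness.

Since $\partial_\beta X<0$, the implicit function theorem gives a $C^1$ curve
$\ep\mapsto\beta(\ep)$, starting at $\beta$, along which $X$ is constant. On this curve
\[
\frac{dY}{d\ep}=\frac{\mathcal J}{\partial_\beta X}<0
\]
for small $\ep\ge0$. By \eqref{eq:gY}, $g$ is strictly increasing in $\ep$. Finally,
$1/\lambda_0=8\ep\beta(\ep)^2$ vanishes at $\ep=0$ and is strictly increasing for small
$\ep$.

(ii) On $\{v<0\}$ use the coordinates $(s,\beta,\ep)$ of section~\ref{sec:scaling}, and in
the target use the coordinates $(\chi,X,Y)$. The susceptibility is proportional to
$s^2$, while $X$ and $Y$ do not depend on $s$. Hence $\det T'$ is the product of
$\mathcal J$ and a continuous function that never vanishes. By
Lemma~\ref{lem:variation}, Proposition~\ref{prop:sign} and continuity, $\mathcal J$ takes
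both signs on $\{\beta>0,\ \ep>0\}$. So does $\det T'$, and it must therefore vanish
somewhere.

A continuous injection of a connected open subset of $\RR^3$ into $\RR^3$ has the same
local degree at all points. Since $T$ has points of local degree $+1$ and $-1$, it is
not injective.
\end{proof}

\section{The massive phase in infinite volume}\label{sec:infinite}

In this section $\Lambda=\ZZ^d$ with $d\in\{1,2\}$. For an integer $\ell\ge2$ and
$0<\gamma<1$, consider the coupling
\begin{equation}\label{eq:j}
j(\pm\ell e_i)=1,\qquad j(\pm e_i)=\gamma\qquad(1\le i\le d),
\end{equation}
with $j=0$ elsewhere. We write $\gamma=m^{39/20}$, fix $\ell$, and let $m\to0$. The
constants $c$ and $C$ do not depend on $\ell$, but the meaning of `small $m$' does.

\subsection{Motivation}

For $\gamma=0$ the system consists of $\ell^d$ independent nearest-neighbor models, one
on each coset of $\ell\ZZ^d$. This reduces $g$ by a factor $\ell^{-d}$. The weak bonds
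lock the copies together once $\gamma$ times the susceptibility of one copy is large.

Suppose that each copy has correlation length $1/m$ in its own lattice units. For a
weakly coupled $\vp^4$ theory the susceptibility is then about $m^{-2}$, while for the
Ising model it is only about $m^{-1}$ or $m^{-7/4}$. Our choice of $\gamma$ lies between
the two thresholds. At the same correlation length, the $\vp^4$ copies are locked and
the Ising copies are not.

\subsection{A lower bound for the $\vp^4$ theory}

Let $A$ be the convolution operator with symbol
$\widehat A(k)=\sum_xj(x)(1-\cos k\cdot x)$, and let $G^0$ be the kernel of
$(m^2+A)^{-1}$. The weight $\omega(x)=(1+m|x|/\ell)^2$ satisfies
$\omega(x+y)\le\omega(x)\omega(y)$. We prove in Appendix~\ref{app:gauss} that for small
$m$,
\begin{equation}\label{eq:gauss}
\norm{\omega G^0}_1\le Cm^{-2},\qquad
\norm{G^0}_2^2\le C\ell^{-d}m^{d-4},\qquad
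\norm{\omega G^0}_3^3\le C\ell^{-2d}m^{2d-6}.
\end{equation}

\begin{proposition}\label{prop:phi}
For small $m$ there is a $\vp^4$ theory with coupling \eqref{eq:j} whose two-point
function decays exponentially, and for which $c\ell/m\le\xi\le C\ell/m$ and $g\ge c$.
\end{proposition}

\begin{proof}
We follow the continuity argument of \cite{BFS2}. Take $b=1$, $u=\lambda/24$ and
$v=\frac12(r+\sum_xj(x))$, where
\[
\lambda=\delta\,\ell^dm^{4-d}
\]
and $\delta>0$ is a small constant. Let $r_c$ correspond to $v_c$ in (K4). For $r>r_c$
put $h(r)=r+\frac\lambda2G(0)$. Integration by parts gives the Dyson--Schwinger equation
\[
\big((h(r)+A)G\big)(x)=\mathbf 1_{x=0}+E(x),\qquad
E(x)=-\tfrac\lambda6U_4(x,x,x,0).
\]
By (K1) and (K3) we have $0\le E\le\frac{\lambda^2}6G^3*G$, where $G^3$ is the pointwise
cube. Hence
\begin{equation}\label{eq:dyson}
G\le G^0+\tfrac{\lambda^2}6\,G^0*G^3*G\quad\text{if }h(r)\ge m^2,
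\qquad G\ge G^0\quad\text{if }h(r)=m^2 .
\end{equation}

For $r\ge m^2$ we have $h(r)>m^2$, and $G\le G^0$ by (K1). Let $(r_0,\infty)$ be the
largest half-line contained in $(r_c,\infty)$ on which $h>m^2$. Define
\[
y(r)=\frac{\norm{\omega G}_3}{\norm{\omega G^0}_3},\qquad
\eta=\frac{\lambda^2}6\norm{\omega G^0}_1\norm{\omega G^0}_3^3 .
\]
By \eqref{eq:gauss}, $\eta\le C\delta^2$, and we take $\delta$ so small that
$\eta\le1/32$. The function $y$ is continuous by (K1), (K4) and dominated convergence.
On $(r_0,\infty)$, Young's inequality and \eqref{eq:dyson} give $y\le1+\eta y^4$, which
excludes $y=2$. Since $y\le1$ for $r\ge m^2$, it follows that $y<2$ on $(r_0,\infty)$.

Consequently $\frac{\lambda^2}6\norm{\omega(G^0*G^3)}_1\le8\eta\le\frac14$. Using
\eqref{eq:dyson} again, we obtain
\begin{equation}\label{eq:apriori}
\norm{\omega G}_1\le2\norm{\omega G^0}_1,\qquad\norm G_2\le2\norm{G^0}_2 .
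\end{equation}
In particular $\chi$ is bounded on $(r_0,\infty)$, so $r_0>r_c$ by (K4). By continuity
$h(r_0)=m^2$, and \eqref{eq:apriori} holds at $r_0$.

We take $r=r_0$. From $G\ge G^0$ and \eqref{eq:apriori} we get
\[
m^{-2}\le\chi\le Cm^{-2},\qquad 2d\ell^2m^{-4}\le\mu\le C\ell^2m^{-4},
\]
and these give the bounds on $\xi$. Also $\lambda\norm G_2^2\le C\delta$. For small
$\delta$, (K3) then yields $-\chi_4\ge\frac12\lambda\chi^4$. Therefore
$g\ge\frac12\lambda\chi^2\xi^{-d}\ge c\delta$.
\end{proof}

\subsection{An upper bound for the Ising model}

\begin{proposition}\label{prop:ising}
Let $m$ be small and let $\xi$ be as in Proposition~\ref{prop:phi}. There is an Ising
model with coupling \eqref{eq:j}, finite susceptibility and correlation length $\xi$.
Every such model has $g\le C\ell^{-d}$.
\end{proposition}

\begin{proof}
We use the notation of (K6) and put $p=d-\alpha\in\{1,\frac74\}$. Define $\beta_*$ by
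$\rho(\beta_*)=m^{-11/10}$.

First we show that every such model has $\beta<\beta_*$. By Chebyshev's inequality, the
ball $|x|\le2\sqrt d\,\xi$ carries at least half of $\chi$. Since $G\le1$, this gives
$\chi\le C\xi^d$ and $\mu\le C(\ell/m)^{d+2}$. If $\beta\ge\beta_*$, then dropping the weak
bonds and using (K1) and (K6) gives $\mu\ge cm^{-11(p+2)/10}$. In both dimensions
$\frac{11}{10}(p+2)>d+2$, so the two bounds are incompatible for small $m$.

Next we estimate $G$ for an arbitrary $\beta\le\beta_*$. Write $\rho=\rho(\beta)$. Let $H$
be the two-point function for $\gamma=0$, so that $H(x)=G^{\rm nn}_\beta(x/\ell)$ on
$\ell\ZZ^d$ and $H=0$ elsewhere. Let $K(x)=\beta\gamma\mathbf 1_{|x|=1}$. In a finite box,
multiply the weak bonds by $\tau\in[0,1]$. Since $U_4\le0$, the correlation matrix
satisfies $\partial_\tau G_\tau\le G_\tau KG_\tau$ entrywise. The right-hand side is
increasing in the entries of $G_\tau$, so we may compare with the solution of the
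corresponding equation. Passing to infinite volume,
\[
H\le G\le\sum_{n\ge0}H*(K*H)^{*n}.
\]

Let $W(x)=\exp(c|x|/(2\ell\rho))$, with $c$ as in (K6). Then
\[
\norm{WH}_1\le C\rho^p,\qquad\norm{WH}_2^2\le C\rho^{p-\alpha},\qquad
\norm{WK}_1\le C\beta\gamma .
\]
Put $q=\beta\gamma\rho^p$. Since $\frac{11}{10}p\le\frac{77}{40}<\frac{39}{20}$, we have
$q\le Cm^{1/40}\log(1/m)$, which tends to zero. For $n\ge1$, apply Young's inequality to
the $n$-th term with two factors $WH$ in $\ell^2$ and all other factors in $\ell^1$. This
bounds the term by $(Cq)^n\rho^{-\alpha}/W$. Hence
\begin{equation}\label{eq:decouple}
H\le G\le H+Cq\rho^{-\alpha}/W .
\end{equation}
Take $m$ so small that $q^{2/3}\ell^d\le1$. Summing \eqref{eq:decouple} with the help of
(K6), we find
\begin{equation}\label{eq:sums}
c\rho^p\le\chi\le C\rho^p,\qquad\sum_xG(x)^{2/3}\le C\rho^{d-2\alpha/3}.
\end{equation}
If $\rho\ge1/m$, then (K6) also gives $\mu\ge c\ell^2\rho^{p+2}$, so the correlation length
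is at least $c\ell\rho$.

We can now prove existence. On $[0,\beta_*]$ each $G(x)$ is Lipschitz in $\beta$, because in
finite boxes (K1) bounds its derivative by $G*j*G$. By dominated convergence the
correlation length is continuous there. It vanishes at $\beta=0$, and at $\beta_*$ it is at
least $c\ell m^{-11/10}>\xi$. So the value $\xi$ is attained.

Finally, consider any $\beta$ with correlation length $\xi$. We have $\xi\ge c\ell\rho$: this
was just shown for $\rho\ge1/m$, and otherwise it follows from $\xi\ge c\ell/m$. Taking the
geometric mean of (K2) over the three pairings gives
\[
-U_4(x_1,\dots,x_4)\le2\prod_{i<k}G(x_i-x_k)^{1/3}.
\]
The six pairs split into the two paths $1,2,3,4$ and $2,4,1,3$. By the Cauchy--Schwarz
inequality and \eqref{eq:sums},
\[
-\chi_4\le2\Big(\sum_xG(x)^{2/3}\Big)^3\le C\rho^{2p+d}.
\]
Since $\chi\ge c\rho^p$, we conclude that $g\le C(\rho/\xi)^d\le C\ell^{-d}$.
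\end{proof}

\subsection{Failure of extremality by an unbounded factor}

Propositions~\ref{prop:phi} and~\ref{prop:ising} together give our second main result.

\begin{theorem}\label{thm:infinite}
Let $d\in\{1,2\}$. There are constants $c,C>0$ such that the following holds for the
coupling \eqref{eq:j} on $\ZZ^d$, for every $\ell\ge2$ and all sufficiently small
$\gamma>0$. There is a $\vp^4$ theory with exponentially decaying two-point function and
$g\ge c$. Ising models with the same correlation length exist, and each of them has
$g\le C\ell^{-d}$.

In particular, for finite-range ferromagnets with the symmetries of $\ZZ^d$,
Conjecture~\ref{conj}{\rm(M)} is false, and it remains false if the Ising value is
multiplied by any constant.
\end{theorem}

\appendix

\section{Proof of Lemma \ref{lem:contour} (Low-temperature expansion)}\label{app:contour}

\begin{proof}
Call two edges adjacent if they lie in a common plaquette. A \emph{contour} is a nonempty
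connected set of edges that meets every plaquette in an even number of edges. Two contours
are \emph{compatible} if they are disjoint and no edge of one is adjacent to an edge of the
other. The disagreeing edges of a configuration split uniquely into compatible contours
$\Gamma$, and the weight of the configuration is proportional to $\prod t^{|\Gamma|}$. At
most $C^n$ contours of size $n$ contain a given edge.

Call $\Gamma$ \emph{small} if $|\Gamma|\le L/4$. A small contour lifts to $\ZZ^d$, whose
cycles are generated by plaquettes. It is therefore the edge boundary of a unique finite
set, which lies in its bounding box. Let $I(\Gamma)$ be the projection of this set to the
torus. We define $\Omega_+$ as the set of configurations
\[
\sigma_x=\prod_\Gamma(-1)^{\mathbf 1[x\in I(\Gamma)]},
\]
where the product runs over a compatible family of small contours. The event that all
contours are small is the disjoint union of $\Omega_+$ and $-\Omega_+$.

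(a) Sum over the large contours while ignoring all constraints on them. This bounds the
probability that a large contour is present by
\[
\prod_{\Gamma\text{ large}}(1+t^{|\Gamma|})-1
\le\exp\big(CV(Ct)^{L/4}\big)-1\le t^{L/8},
\]
for small $t_0$ and large $L_0$. Part (a) follows.

(b) The expectation $\EE\sigma_A$ is a ratio of two polymer partition functions. The
activities are $t^{|\Gamma|}(-1)^{|A\cap I(\Gamma)|}$ in the numerator and $t^{|\Gamma|}$ in
the denominator. By the theorem of Koteck\'y and Preiss~\cite{KP}, there is $t_1=t_1(d)>0$
such that for complex $|t|\le t_1$,
\[
\log\EE\sigma_A=\sum_{\mathcal C}\phi(\mathcal C)\,t^{|\mathcal C|}
\big(s_A(\mathcal C)-1\big),\qquad
\sum_{\mathcal C\text{ containing a given edge}}
|\phi(\mathcal C)|\,(et_1)^{|\mathcal C|}\le C .
\]
Here $\mathcal C$ runs over clusters of small contours, $|\mathcal C|\ge2d$ is the total size
of the cluster, and $\phi$ is the usual combinatorial coefficient. The sign
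$s_A=\prod_{x\in A}s_x$ is the product of the signs of the contours in the cluster. We have
$s_x(\mathcal C)=1$ unless $x$ is within distance $C|\mathcal C|$ of $\mathcal C$. This already
gives the bound on $\EE\sigma_0$.

For nonempty $S\subset\{1,\dots,n\}$ define
\[
\psi_S=\sum_{\mathcal C}\phi(\mathcal C)\,t^{|\mathcal C|}
\prod_{i\in S}\big(s_{A_i}(\mathcal C)-1\big).
\]
A contributing cluster comes within distance $C|\mathcal C|$ of every $x_i$ with $i\in S$.
Hence
\[
|\psi_S|\le C|t|^{2d}e^{-c\,\mathrm{diam}\{x_i\,:\,i\in S\}}.
\]
For every set of indices $P$ we have
$\log\EE\prod_{i\in P}\sigma_{A_i}=\sum_{\emptyset\ne S\subset P}\psi_S$. Write
$e^{\psi_S}=1+(e^{\psi_S}-1)$ for $|S|\ge2$, expand the product, and group the terms by
connected components. Comparison with the relation between moments and cumulants gives
\[
\EE(\sigma_{A_1};\dots;\sigma_{A_n})
=\prod_{i=1}^ne^{\psi_{\{i\}}}\sum_{\mathcal H}\prod_{S\in\mathcal H}(e^{\psi_S}-1),
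\]
where $\mathcal H$ runs over the connected hypergraphs on $\{1,\dots,n\}$ with edges of size at
least two. For each such $\mathcal H$, the diameters of the sets $\{x_i:i\in S\}$ add up to at
least $\mathrm{diam}\{x_1,\dots,x_n\}$. This proves (b) for small $t_0<t_1/2$.

(c) Let $I\subset\ZZ^d$ be finite with $|I|\ge2$. Every line parallel to an axis that meets $I$
contains at least two boundary edges of $I$. If $I$ is contained in no such line, its boundary
therefore has at least $4d$ edges. If $I$ is contained in such a line and consists of $r$
intervals, its boundary has $2(d-1)|I|+2r$ edges. So the only nonempty families of contours of
total size at most $4d-2$ are the boundary of one site, of size $2d$, and the boundary of two
neighboring sites, of size $4d-2$. Now (c) follows from
$\EE(\sigma_0;\sigma_x)=4\,\EE(\mathbf 1_{\sigma_0=-1};\mathbf 1_{\sigma_x=-1})$.
\end{proof}

\section{Proof of the Gaussian estimates \eqref{eq:gauss}}\label{app:gauss}

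\begin{proof}
The first estimate follows from $\sum_xG^0(x)=m^{-2}$ and
$\sum_x|x|^2G^0(x)=2d(\ell^2+\gamma)m^{-4}$.

Let $\nu(k)=2\sum_i(1-\cos k_i)$, so that $\widehat A(k)=\nu(\ell k)+\gamma\nu(k)$. All
integrals below are over $[-\pi,\pi]^d$ with normalized measure. For $s\in\{\frac32,2\}$ and
$z>0$ we have $\int(z+\nu)^{-s}\le Cz^{d/2-s}$, because $2s>d$. On the cube
$[-\pi/\ell,\pi/\ell]^d$ we drop the term $\gamma\nu$, and outside this cube we use
$\gamma\nu\ge4\gamma/\ell^2$. This gives
\[
\int(\widehat{G^0})^s\le C\ell^{-d}m^{d-2s}+C(\gamma/\ell^2)^{d/2-s}
\le C\ell^{-d}m^{d-2s}
\]
for small $m$, since $\gamma/m^2\to\infty$. The case $s=2$ is the second estimate.

For the third, note that $|\Delta_k\widehat A|\le C\ell^2$ and
$|\nabla_k\widehat A|^2\le C\ell^2\widehat A$. Hence
$|\Delta_k\widehat{G^0}|\le C\ell^2m^{-2}\widehat{G^0}$. Since
$\omega(x)\le2(1+m^2|x|^2/\ell^2)$, the Hausdorff--Young inequality yields
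\[
\norm{\omega G^0}_3^3\le C\Big(\int(\widehat{G^0})^{3/2}\Big)^2
\le C\ell^{-2d}m^{2d-6}.\qedhere
\]
\end{proof}

\end{document}
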